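\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}[lemma]{Question}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\def\irr#1{\mathrm{Irr}(#1)}
\def\cent#1#2{\mathrm{C}_{#1}(#2)}
\def\Z#1{\mathrm{Z}(#1)}
\def\F#1{\mathrm{F}(#1)}
\def\oh#1#2{\mathrm{O}_{#1}(#2)}

\begin{document}

\title[Character degrees and class sizes]{On the sets of primes dividing a character degree and a conjugacy class size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 20C15, secondary 20E45}
\keywords{character degrees, conjugacy class sizes, solvable groups.}

\begin{abstract}
By a theorem of Casolo and Dolfi, two primes that divide an irreducible character degree of a finite group $G$ also divide the size of one conjugacy class. We remove the restriction on the number of primes when $G$ is solvable and has $p$-length at most one for every $p$: all the primes greater than $3$ that divide a given degree divide a single class size. This class size can be chosen to be divisible also by every prime for which $G$ has non-abelian Sylow subgroups.
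\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $G$ be a finite group and let $\irr G$ be the set of its irreducible complex characters. The \emph{character degree graph} $\Delta(G)$ has as vertices the primes dividing the degrees of these characters, two primes being joined when some degree is a multiple of both. Using the conjugacy class sizes in place of the degrees gives a second graph, $\Delta^*(G)$.

The basic link between the two is that $\Delta(G)$ is a subgraph of $\Delta^*(G)$. This was proved by Dolfi~\cite{D} for solvable groups and by Casolo and Dolfi~\cite{CD} in general; see the survey~\cite{CC}. Since a graph only records pairs of primes, it is natural to ask for more.

\begin{question}\label{q1}
Let $\chi\in\irr G$. Is there a conjugacy class of $G$ whose size is divisible by all the prime divisors of $\chi(1)$?
\end{question}

One cannot ask that $\chi(1)$ itself divide a class size, as extraspecial groups show. Isaacs, Keller, Meierfrankenfeld and Moret\'o~\cite{IKMM} conjectured this for primitive characters, and a counterexample has been announced in~\cite{Yo}. We know of no earlier result on Question~\ref{q1} for arbitrary characters and more than two primes.

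The groups whose degree graph has diameter three, constructed by Lewis~\cite{L} and by Dolfi, Hafezieh and Spiga~\cite{DHS} from the $p$-groups in~\cite{I2}, show where the difficulty lies. They have a normal Sylow $p$-subgroup $P$, and the coprime matching between the characters and the classes of $P$ sends certain non-linear characters to \emph{central} classes. The prime $p$ is then lost, and it cannot be recovered inside $P$ without losing another prime (see the end of Section~\ref{sec:main}).

We say that a group has \emph{length one} if it is solvable and has $p$-length at most one for every prime $p$. This class contains the groups with a Sylow tower, the metanilpotent groups and the solvable groups with abelian Sylow subgroups. It therefore contains groups of every Fitting height and, by \cite[Theorem~A]{CDPS}, all the solvable groups whose degree graph has diameter three. Our main result is the following.

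\begin{thmA}
Let $G$ be a group of length one and let $\chi\in\irr G$. Then $G$ has a conjugacy class whose size is divisible by every prime greater than $3$ that divides $\chi(1)$, and by every prime for which $G$ has non-abelian Sylow subgroups.
\end{thmA}

The starting point is an exact count, in which the primes $2$ and $3$ are allowed.

\begin{thmB}
Let $G$ be a group of length one and let $U$ be a set of primes for which $G$ has abelian Sylow subgroups. The number of $\chi\in\irr G$ whose degree is divisible by every prime in $U$ equals the number of conjugacy classes of elements that normalize no Sylow $r$-subgroup of $G$, for any $r\in U$.
\end{thmB}

Thus Question~\ref{q1} has a positive answer for the groups of length one of order coprime to $6$, and for all solvable groups with abelian Sylow subgroups. To pass from Theorem~B to Theorem~A, we add the primes with non-abelian Sylow subgroups one at a time. When this cannot be done directly, we show that a semilinear configuration like that of~\cite{DHS} is present, and we use it to obtain one of the other primes from a different section of the group.

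These results do not settle Question~\ref{q1} in full. We leave open the following.

\begin{question}
Does Theorem~A hold for all solvable groups? Can one include the primes $2$ and $3$ when they divide $\chi(1)$ and the corresponding Sylow subgroups are abelian?
\end{question}

\section{Preliminaries}\label{sec:prel}
We write $g_p$ and $g_{p'}$ for the $p$-part and the $p'$-part of an element $g$. Subgroups and quotients of a group $G$ of length one have length one. For such a group,
$$P_p(G)=\oh{p',p}G/\oh{p'}G$$
is a normal Sylow $p$-subgroup of $G/\oh{p'}G$, and a complement acts faithfully on its Frattini quotient. An epimorphism $G\to\bar G$ induces an epimorphism $P_p(G)\to P_p(\bar G)$.

For a set of primes $U$, let $L_U(G)$ be the subgroup generated by the Sylow $r$-subgroups of $G$ with $r\in U$. Let $N_U(G)$ be the smallest normal subgroup modulo which all these Sylow subgroups are normal. Both constructions commute with epimorphisms, and $N_U(X)\le N_U(G)$ for $X\le G$. Moreover, $N_U(G)$ is the product of the subgroups $N_r(G)=\mathrm{O}^r(L_r(G))$, for $r\in U$.

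We denote by $\Gamma(p^n)$ the group of semilinear maps of the field with $p^n$ elements, and by $\Gamma_0(p^n)$ the subgroup of multiplications. If $n$ has a prime divisor greater than $3$, Zsigmondy's theorem gives a prime modulo which $p$ has order $n$. We fix one such prime and call it $\ell(n)$; the prime $p$ will be clear from the context.

Standard facts on coprime actions are used freely. Among them is Glauberman's lemma \cite[13.8, 13.9]{I}: if $S$ acts coprimely on $X$, and $X\rtimes S$ acts on a set on which $X$ is transitive, then $S$ has fixed points and $\cent XS$ permutes them transitively.

Let an abelian group $S$ act coprimely on an abelian group $X$. For a prime $\ell$ and a set $I$ of prime divisors of $|S|$, let $X(\ell,I)$ be the largest $S$-invariant $\ell$-subgroup of $X$ on which the Sylow $r$-subgroup of $S$ has no non-trivial fixed point for $r\in I$ and acts trivially for $r\notin I$. Then
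\begin{equation}\label{eq:dec}
X=\prod_{\ell,I}X(\ell,I)
\end{equation}
is a direct product. In particular, some element of $X$ is moved by every Sylow subgroup of $S$ that acts non-trivially on $X$.

If a $p'$-group $R$ acts on a $p$-group $X$, we put $\iota_R(X)=|X:\cent XR|$. This function is multiplicative on short exact sequences.

\begin{lemma}\label{branch}
Let an abelian $p'$-group $S$ act on a $p$-group $X$, and let $F$ be an $S$-invariant normal subgroup of $X$.
\begin{description}
\item[(a)] If $R\le S$ centralizes $x\in X$, then $\iota_R(\cent{X/F}{xF})\le\iota_R(\cent Xx)$.
\item[(b)] Every $S$-invariant coset of $F$ contains an element $x$ such that, for each Sylow subgroup $R$ of $S$, either the class $x^X$ is not $R$-invariant, or $R$ centralizes $x$ and $\iota_R(\cent Xx)\le\iota_R(X/F)$.
\end{description}
\end{lemma}
\begin{proof}
We use induction on $|F|$, the case $F=1$ being clear. Let $N=F\cap\Z X\neq 1$. Given $x\in X$, write $C/N=\cent{X/N}{xN}$. The map $c\mapsto[x,c]$ is a homomorphism from $C$ to $N$ with kernel $\cent Xx$. Hence, if $R$ centralizes $x$,
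\begin{equation}\label{eq:iota}
\iota_R(\cent Xx)=\iota_R(C/N)\,\iota_R(N/[x,C]).
\end{equation}
This proves (a).

For (b), let $xN$ be the element given by induction in $X/N$. Let $S_1$ be the product of the Sylow subgroups of $S$ that centralize $xN$; we may assume that $S_1$ centralizes $x$. The classes of $X$ meeting $xN$ form an $S_1$-set isomorphic to $N/[x,C]$. Choose $n\in N$ whose image is moved by all the Sylow subgroups of $S_1$ that act non-trivially on $N/[x,C]$. We can take $n$ to be centralized by the other Sylow subgroups of $S_1$. By~\eqref{eq:iota}, the element $xn$ has the required property.
\end{proof}

\section{A counting argument}\label{sec:count}
In this section $G$ has length one, and $U$ is a set of primes for which $G$ has abelian Sylow subgroups. A \emph{$U$-basis} is a family $(R_r)_{r\in U}$ of pairwise permutable Sylow subgroups of $G$, one for each $r\in U$. An element normalizes a basis if it normalizes each member. We call $g\in G$ \emph{$U$-deranged} if it normalizes no Sylow $r$-subgroup, for any $r\in U$.

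\begin{lemma}\label{fusion}
Let $N=N_U(G)$, and suppose that $g\in G$ normalizes a Sylow $r$-subgroup for each $r\in U$. Then $g$ normalizes a $U$-basis, and $\cent Ng$ is transitive on the $U$-bases normalized by $g$.
\end{lemma}
\begin{proof}
We use induction on $|G|$. For a prime $\ell$, let $B/\oh{\ell'}G$ be the centralizer of the image of $g_\ell$ in $G/\oh{\ell'}G$. Then $B$ contains $g$ and every $g$-invariant Sylow $r$-subgroup $R$ with $r\in U$. Indeed, if $r\ne\ell$, the image of $[R,g_\ell]$ is both an $r$-group and a subgroup of $P_\ell(G)$; if $r=\ell$, then $g_\ell$ lies in the abelian group $R$. If $B<G$, we conclude by induction. So we may assume that $[G,g_\ell]\le\oh{\ell'}G$ for every $\ell$.

Let $V$ be a minimal normal subgroup of $G$, say an $\ell$-group; note that $g_\ell$ centralizes $V$. By induction $G/V$ has $g$-invariant $U$-bases. The $U$-bases of $G$ lying above one of these form a single $V$-orbit $\Omega$, by the conjugacy of Hall subgroups. The element $g_\ell$ fixes every point of $\Omega$: if $R$ is a member of such a basis, then either $V\le R$, or $R$ is an $\ell'$-group and $[R,g_\ell]\le RV\cap\oh{\ell'}G\le R$. By Glauberman's lemma applied to $\langle g_{\ell'}\rangle$, the element $g$ has fixed points in $\Omega$ and $\cent Vg$ is transitive on them. If $V\not\le N$, then $\Omega$ is a single point, since $[V,R]\le V\cap RN=1$ for the members $R$ of order prime to $\ell$.

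It remains to see that $\cent Ng$ maps onto $\cent{NV/V}{gV}$. This is clear if $V\cap N=1$. If $V\le N$, a coset $cV\subseteq N$ centralized by $g$ contains an element $c$ commuting with $g_{\ell'}$, and $[c,g_\ell]\in V\cap\oh{\ell'}G=1$.
\end{proof}

The hypothesis on $G$ is needed here: Lemma~\ref{fusion} fails for $U=\{3\}$ and a non-central involution of $\mathrm{GL}_2(3)$.

The next lemma rests on the familiar substitution $(a,b)\mapsto(ab,b)$ on commuting pairs.

\begin{lemma}\label{merge}
If $g\in G$ is $U$-deranged and $h\in\cent Gg$, then the coset $N_U(G)gh$ contains a $U$-deranged element.
\end{lemma}
\begin{proof}
Put $N=N_U(G)$. For $S\subseteq U$ and $y\in\{g,gh\}$, let $a_S(y)$ be the number of $h$-invariant $N$-classes in $Ny$ whose elements normalize a Sylow $r$-subgroup for every $r\in S$. Let $M$ be the normalizer of an $S$-basis. By Lemma~\ref{fusion} for the identity element, $G=NM$. By the same lemma, the $N$-classes in question meet $M$, each in a single $(M\cap N)$-class. Therefore
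$$a_S(y)=\frac{|\{(a,b)\in(M\cap Ny)\times(M\cap Nh)\mid ab=ba\}|}{|M\cap N|},$$
and the substitution above gives $a_S(g)=a_S(gh)$. The number of $h$-invariant $N$-classes of $U$-deranged elements in $Ny$ is $\sum_S(-1)^{|S|}a_S(y)$. It is positive for $y=g$, and hence for $y=gh$.
\end{proof}

\begin{lemma}\label{local}
Let $p\notin U$, $w\in\oh{p'}G$ and $C=\cent Gw$, and use bars for images in $G/\oh{p'}G$. Let $r\in U$, and suppose that $w$ normalizes a Sylow $r$-subgroup of $G$. Then $\bar C$ contains a Sylow $r$-subgroup of $\bar G$. Moreover, for a $p$-element $x\in C$, the element $xw$ normalizes a Sylow $r$-subgroup of $G$ if and only if $\bar x$ is centralized by a Sylow $r$-subgroup of $\bar C$.
\end{lemma}
\begin{proof}
If $w$ normalizes the Sylow $r$-subgroup $R$, then $R=\cent Rw[R,w]$ and $[R,w]\le\oh{p'}G$, so $\bar R\le\bar C$. Conjugating by $C$, we obtain all the Sylow $r$-subgroups of $\bar C$ in this way. If $x$ also normalizes $R$, then $[\bar R,\bar x]\le\bar R\cap P_p(G)=1$.

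Conversely, if $\bar x$ centralizes $\bar R$, then $x$ permutes the $w$-invariant Sylow $r$-subgroups of the $p'$-group $\oh{p'}GR$. By Lemma~\ref{fusion} their number is prime to $p$, so $x$ fixes one of them.
\end{proof}

\section{Orbits in coprime modules}\label{sec:orbits}
The first two lemmas are variations on results of Gluck, Manz and Wolf (see~\cite{MW}) and of Yang~\cite{Y1,Y2}. In this section a prime is called \emph{large} if it is greater than $3$.

\begin{lemma}\label{subset}
Let $T$ be a solvable transitive permutation group of degree $k$ whose order has a large prime divisor. There is a set $\Lambda$ of points, with $2\le|\Lambda|<k/2$, which is stabilized by no non-trivial Sylow $r$-subgroup of $T$ with $r$ large.
\end{lemma}
\begin{proof}
We first find such a set with $1\le|\Lambda|<k/2$. By \cite[Corollary~5.7]{MW}, every solvable permutation group admits a set of points whose stabilizer is a $\{2,3\}$-group. If $k$ is odd, this set or its complement will do.

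Suppose that $T$ is primitive and $k=2^a$, so that $a\ge3$ and $T\le\mathrm{AGL}_a(2)$. It suffices to find a set of size different from $k/2$ whose stabilizer is a $\{2,3\}$-group. If $a\le6$, take $\{0,u_1+u_2,u_1,\dots,u_a\}$ for a basis $u_1,\dots,u_a$; its stabilizer embeds in $S_4\times S_{a-2}$. If $a\ge7$, note that an element of large prime order fixes at most $k/8$ points, and so has at most $3k/10$ cycles. Hence such elements stabilize at most $2^{a^2+a+3k/10}<2^{k-1}$ sets in all, whereas at least $2^{k-1}$ sets have size different from $k/2$.

Suppose that $T$ is imprimitive. Let $T^*$ and $T_1$ be the groups induced on a non-trivial block system and on one block. Choose a non-empty proper set of blocks whose stabilizer in $T^*$ is a $\{2,3\}$-group. Let $\Lambda_1$ be the set given by induction for $T_1$, or a single point if $T_1$ is a $\{2,3\}$-group. Let $\Lambda$ consist of one translate of $\Lambda_1$ in each chosen block, so that $|\Lambda|<k/2$. If $r$ is large and a Sylow $r$-subgroup stabilizes $\Lambda$, then $r\nmid|T^*|$, and next $r\nmid|T_1|$. Thus $r\nmid|T|$.

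Finally, if the set we have found is a single point, then no non-trivial Sylow subgroup for a large prime fixes a point. In this case $k\ge5$, and any set of two points will do.
\end{proof}

Let $M$ be a solvable $p'$-group acting faithfully, irreducibly and primitively on a vector space $W$ of order $p^n$. A large prime divisor $r$ of $|M|$ is a \emph{Galois prime} of $W$ if every vector is fixed by a Sylow $r$-subgroup of $M$.

\begin{lemma}\label{primitive}
\begin{description}
\item[(a)] There is a non-zero $u\in W$ such that, for every large prime divisor $r$ of $|M|$ that is not a Galois prime, no Sylow $r$-subgroup fixes $u$.
\item[(b)] If there are Galois primes, then $M\le\Gamma(p^n)$. Writing $M_0=M\cap\Gamma_0(p^n)$, for each Galois prime $r$ and each Sylow $r$-subgroup $R$ of $M$ we have that $r\nmid|M_0|$, that $|R|$ divides $n$, and that
$$|[M_0,R]|=\frac{p^n-1}{p^{n/|R|}-1}.$$
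\end{description}
\end{lemma}
\begin{proof}
Suppose first that $M\le\Gamma(p^n)$, and identify $W$ with a field $\mathbb F$ (compare \cite[Lemma~3.5]{CDPS}). If $r$ divides $|M_0|$, a Sylow $r$-subgroup fixes no non-zero vector. A Hall subgroup for the remaining primes is cyclic and meets $\Gamma_0(p^n)$ trivially. By Hilbert's Theorem~90 we may assume that it consists of field automorphisms. If $R$ is one of its Sylow subgroups, the non-zero vectors fixed by some conjugate of $R$ form the subgroup $M_0\cent{\mathbb F^\times}R$ of $\mathbb F^\times$. So a generator of $\mathbb F^\times$ satisfies (a). For a Galois prime this subgroup is $\mathbb F^\times$, and (b) follows.

Now suppose that $M$ is not semilinear. We show that some vector is fixed by no non-trivial Sylow subgroup for a large prime. We use the structure of primitive solvable groups (\cite[Sections~1 and~2]{MW}, \cite{Y1}). There are normal subgroups $A\le F\le C=\cent MA$ of $M$ with the following properties. The group $A$ is cyclic and spans a field $\mathbb F_q$, over which $W$ has dimension $d$ and $M$ acts semilinearly. The group $F/A$ is abelian of order $e^2>1$, and the commutator form on it is non-degenerate. The number $e$ divides $d$, and its prime divisors divide $|A|$. Finally, $C/F$ acts faithfully and completely reducibly on $F/A$, preserving the form.

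By~\cite{Y1,Y2}, $M$ has a regular orbit unless $e\in\{2,3,4,8,9,16\}$. For these values we bound the proportion of vectors fixed by some Sylow $r$-subgroup $R\neq1$ with $r$ large. We may assume that $r\nmid|A|$.

Suppose that $t\ge1$ large primes divide $|M/C|$. Then $q\ge2^{5^t}$, and also $q\ge3^5$ because $2$ or $3$ divides $q-1$. For each of these primes, $R$ has at most $|C|$ conjugates and fixes at most $q^{d/5}$ vectors. Together they account for a proportion of at most
$$t\,|C/A|\,q^{1-4e/5}\le|C/A|\,3^{5-4e}.$$
Bounding $|C/F|$ by the order of the symplectic group, this is at most $24/27$ for $e=2$, and less than $1/10$ in the other cases.

The remaining primes divide $|C/F|$, so they occur only for $e\in\{4,8,9,16\}$. Let $y\in R\le C$ have order $r$, and put $|[F/A,y]|=f^2$. Then $r$ divides $f^2-1$, so $f\ge r-1$. The irreducible characters of $[F,y]A\langle y\rangle$ that are faithful on $A$ have degree $f$, and absolute value $1$ on $\langle y\rangle\setminus\{1\}$ (see \cite[V.17.13]{H}). Hence
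$$\dim_{\mathbb F_q}\cent Wy\le\frac dr\Big(1+\frac{r-1}f\Big)\le\frac{2d}5.$$

To count Sylow subgroups, let $X\le\mathrm{GL}_8(2)$ be solvable, with $\oh2X=1$ and with order dividing $|\mathrm{Sp}_8(2)|=2^{16}\cdot3^5\cdot5^2\cdot7\cdot17$. A Sylow subgroup of $X$ for a large prime centralizes $\oh sX$ for $s=5,7,17$. It also centralizes $\oh3X\le(C_3\wr C_3)\times C_3$: otherwise $\oh3X$ needs four generators and is elementary abelian of order $3^4$, with normalizer $S_3\wr S_4$. So this Sylow subgroup lies in $\F X$ and is normal.

For $e\in\{4,8,16\}$ this applies to $C/F$, so $R$ has at most $e^2$ conjugates. For $e=9$ we have $r=5$, and $|C/F|$ divides $2^7\cdot3^4\cdot5$. If a Sylow $5$-subgroup of $C/F$ is not normal, then $\F{C/F}$ is a $2$-group and the previous paragraph applies to the quotient by it. The number of Sylow $5$-subgroups of $C/F$ is then a power of $2$, hence $16$. So these primes account for a proportion of at most
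$$\frac{16}{3^3},\qquad\frac{2\cdot64}{3^5},\qquad\frac{16\cdot81}{4^6},\qquad\frac{3\cdot256}{3^{10}}$$
for $e=4,8,9,16$ respectively. In every case the total is less than $1$.
\end{proof}

We fix some notation for the rest of this section and for the next. Let $U$ be a set of large primes and let $L=L_U(L)$ be a solvable $p'$-group. Let $V=\bigoplus_jV_j$ be a faithful $\mathbb F_pL$-module, with each $V_j$ irreducible and non-trivial. We say that $r\in U$ \emph{acts on} $V_j$ if a Sylow $r$-subgroup of $L$ acts non-trivially on it.

Write $V_j$ as a direct sum of $k_j$ \emph{blocks}, each of order $p^{n_j}$, which are permuted transitively by $L$ and are primitive for their stabilizers. If $k_j>1$, let $\Lambda_j$ be a set of blocks as in Lemma~\ref{subset}. A prime $r\in U$ is \emph{exceptional for} $V_j$ if it is a Galois prime of the blocks and the Sylow $r$-subgroups of $L$ stabilize every block of $V_j$. In that case, on each block, a Sylow $r$-subgroup has no non-trivial fixed point in the Sylow $\ell(n_j)$-subgroup of $M_0$, and the latter is non-trivial.

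A vector of $V_j$ is \emph{good} if its non-zero components are conjugates of a vector as in Lemma~\ref{primitive}(a), and its support is $\Lambda_j$ or the complement of $\Lambda_j$ (the only block, if $k_j=1$). By the two lemmas, if $r\in U$ acts on $V_j$ and a Sylow $r$-subgroup fixes a good vector of $V_j$, then $r$ is exceptional for $V_j$.

Finally, a prime divisor $r\in U$ of $|L|$ is \emph{rigid} if it acts only on summands with $k_j=1$, it is exceptional for all of these, and $N_r(L)$ is the full direct product of the corresponding groups $[M_0,R]$.

\begin{lemma}\label{vector}
Let $K\le L$, and let $U_0\subseteq U$ be a set of prime divisors of $|L|$ that do not divide $|L:K|$. There exist a vector $v\in V$ with good components in all the $V_j$, an element $e\in N_{U_0}(K)\cap\F L$ fixing $v$, and a set of indices $J$, with the following properties.
\begin{description}
\item[(a)] If $j\in J$, then $V_j$ has an exceptional prime, and the $\ell(n_j)$-part of $e$ acts non-trivially on $V_j$, by multiplications on its blocks.
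\item[(b)] If $r\in U_0$ acts on no $V_j$ with $j\in J$, and a Sylow $r$-subgroup of $K$ fixes $v$, then $r$ is rigid and $L_r(L)\le K$.
\item[(c)] The element $e$ lies in an abelian normal subgroup $A$ of $L$ that centralizes the summands with $k_j=1$. If $A$ acts non-trivially on $V_j$, then the blocks of $V_j$ are pairwise non-isomorphic irreducible $A$-modules, and $e$ centralizes at least two of them.
\end{description}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of the primes in $U_0$ that are exceptional for every summand on which they act. Let $S$ be a Hall $\Sigma$-subgroup of $K$, and put $E=N_\Sigma(L)$ and $E_K=E\cap K$. The group $ES$ stabilizes every block $W$, and $E$ acts on $W$ within $B_W=[M_0,S]$, where $B_W=1$ if $S$ centralizes $W$. So $E$ and $S$ are abelian, of coprime orders. For $r\in\Sigma$, the Sylow $r$-subgroups of $K$ are the $E_K$-conjugates of the Sylow $r$-subgroup $S_r$ of $S$.

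Choose $v^0\in V$ with good components, supported on the complement of $\Lambda_j$ whenever $k_j>1$. We may choose $v^0$ fixed by $S$, because in a semilinear block the stabilizer of a non-zero vector is cyclic and contains a Sylow subgroup for each Galois prime. Let $B$ be the product of the groups $B_W$ over the support of $v^0$, and let $\bar E_K$ be the image of $E_K$ in $B$.

For $b\in B$, the vector $bv^0$ has good components. It is fixed by a conjugate of $S_r$ in $K$ if and only if $S_r$ fixes $b\bar E_K$. By~\eqref{eq:dec} we can choose $b$ so that this happens only when $[B,S_r]\le\bar E_K$. Call the primes $r\in\Sigma$ for which it happens \emph{missed}.

Let $J_0$ be the set of the $j$ such that $k_j>1$ and a missed prime acts on $V_j$. We obtain $v$ from $bv^0$ by replacing, for each $j\in J_0$, the component in $V_j$ by a good vector with support $\Lambda_j$. Put $D=\cent{E_K}v$. This is the kernel of the action of $E_K$ on the blocks in the support of $v$, so it is $S$-invariant.

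Let $j\in J_0$, write $\ell_j=\ell(n_j)$, and let $I_j$ be the set of the primes in $\Sigma$ that act on $V_j$. Then $B_W(\ell_j,I_j)\ne1$ for the blocks $W$ of $V_j$. Since $I_j$ contains a missed prime,
\begin{equation}\label{eq:onto}
E_K(\ell_j,I_j)\text{ maps onto }B(\ell_j,I_j).
\end{equation}
In passing to $v$, the support has become smaller in $V_j$ and has grown in no summand. Comparing orders, $D(\ell_j,I_j)\ne1$. Let $e\in D$ have a non-trivial component in each of these factors and in no other. Then $e\in[E_K,S]\le N_{U_0}(K)$ and $e\in E\le\F L$. Let $J$ be the set of the $j\in J_0$ such that $e_{\ell_j}$ acts non-trivially on $V_j$. Thus (a) holds.

Let $r$ be as in (b); then $r\in\Sigma$. Suppose that $r\in I_j$ for some $j\in J_0$, and take such a $j$ with $n_j$ maximal. The component of $e$ in $D(\ell_j,I_j)$ acts non-trivially on some $V_i$. All the primes of $I_j$ act on $V_i$, and $k_i>1$ because this component fixes $v$. So $i\in J_0$. As $\ell_j$ divides $p^{n_i}-1$, we have $n_j\mid n_i$, whence $n_i=n_j$ and $i\in J$. This contradicts the choice of $r$.

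Therefore $r$ acts on no $V_j$ with $j\in J_0$. It follows that $r$ is missed, and then that it acts only on summands with $k_j=1$. Since $[B,S_r]\le\bar E_K$, the prime $r$ is rigid and $N_r(L)=[E_K,S_r]\le K$. This proves (b).

Let $A$ be the kernel of the action of $E$ on the summands $V_i$ with $i\notin J_0$. For $j\in J_0$, an element of $E_K(\ell_j,I_j)$ lies in $A$ as soon as it centralizes the summands with $k_i=1$. So $e\in A$, and by~\eqref{eq:onto} the blocks of $V_j$ outside $\Lambda_j$ are pairwise non-isomorphic irreducible $A$-modules. Hence the blocks of $V_j$ fall into more than $k_j/2$ isomorphism classes. These classes are permuted transitively by $L$, so they are singletons. Finally, $e$ centralizes the blocks in $\Lambda_j$.
\end{proof}

\section{Number theoretic considerations}\label{sec:nt}
We keep the notation introduced before Lemma~\ref{vector}. Let $r$ be a rigid prime, let $R$ be a Sylow $r$-subgroup of $L$, and put $E=N_r(L)$. So $L_r(L)=ER$, both factors are abelian, and $E=[E,R]$. We first show, by counting cyclotomic factors, that a faithful module for $E$ cannot be small unless it behaves like $V$.

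\begin{lemma}\label{cyclo}
Let $ER$ act on an abelian $p$-group $Z$, with $E$ acting faithfully and $\iota_R(Z)\le\iota_R(V)$. Then every element of $Z$ is fixed by a conjugate of $R$.
\end{lemma}
\begin{proof}
Below, $m$ runs over the positive multiples of $r$. For an abelian group $B$, let $\rho_m(B)$ be the rank of its Sylow $\ell(m)$-subgroup, and put
$$\omega(B)=\sum_m\varphi(m)\rho_m(B),$$
where $\varphi$ is Euler's function. If $s$ is a power of $r$ dividing $n$, let $\mathcal D(n,s)$ be the set of the divisors of $n$ that do not divide $n/s$; they are all multiples of $r$. Writing $\Phi_m$ for the cyclotomic polynomial,
$$\sum_{m\in\mathcal D(n,s)}\varphi(m)=n-\frac ns,\qquad\prod_{m\in\mathcal D(n,s)}\Phi_m(p)=\frac{p^n-1}{p^{n/s}-1}.$$
The prime $\ell(m)$ divides the last number if and only if $m\in\mathcal D(n,s)$, since for $m\mid n/s$ that number is congruent to $s$ modulo $\ell(m)$. As $r$ is rigid, we obtain
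\begin{equation}\label{eq:E}
\omega(E)=\dim[V,R]\qquad\text{and}\qquad|E|=\prod_m\Phi_m(p)^{\rho_m(E)}.
\end{equation}

Let $Z_i$ be a composition factor of the $ER$-module $Z$, and put $E_i=E/\cent E{Z_i}$. Let $Y$ be a homogeneous component of $Z_i$ for $E$, let $R_0$ be its stabilizer in $R$, and put $t=|R:R_0|$. On $Y$, the group $E$ induces a cyclic group $B$ spanning a field of order $p^n$, and $R_0$ induces a group of automorphisms of this field, of order $s$ say. Then $\dim\cent{Z_i}R=\dim\cent Y{R_0}\le(\dim Y)/s$, so
\begin{equation}\label{eq:lower}
\dim[Z_i,R]\ge\Big(t-\frac1s\Big)\dim Y\ge(t-1)n+n-\frac ns.
\end{equation}
On the other hand, $E_i$ embeds in $[\tilde B,R]$, where $\tilde B\cong B^t$ is the module induced from $R_0$ to $R$. Hence $\rho_m(E_i)\le t$, and $\rho_m(E_i)=0$ unless $m\mid n$. If $m\mid n/s$, then $R_0$ centralizes the $\ell(m)$-part of $B$, and $\rho_m(E_i)\le t-1$. Therefore
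\begin{equation}\label{eq:upper}
\omega(E_i)\le(t-1)(n-1)+n-\frac ns.
\end{equation}

Since $E$ embeds in $\prod_iE_i$, we get
$$\dim[V,R]=\omega(E)\le\sum_i\omega(E_i)\le\sum_i\dim[Z_i,R]\le\dim[V,R].$$
So $\rho_m(E)=\sum_i\rho_m(E_i)$ for all $m$, and for each $i$ we have $t=1$ and equality in~\eqref{eq:lower} and~\eqref{eq:upper}. If $s=1$, then $R$, and hence $ER$, centralizes $Z_i$. Otherwise $\dim Z_i=n$, $\dim\cent{Z_i}R=n/s$, and $\rho_m(E_i)=1$ exactly for $m\in\mathcal D(n,s)$. In this case $|E_i|$ divides $(p^n-1)/(p^{n/s}-1)=\prod_m\Phi_m(p)^{\rho_m(E_i)}$. By~\eqref{eq:E}, all these divisibilities are equalities and $E=\prod_iE_i$.

In particular, the non-trivial factors $Z_i$ are pairwise non-isomorphic, so $Z$ is the direct product of these factors and of $\cent Z{ER}$. In each of them, the $|E_i|$ conjugates of $\cent{Z_i}R$ meet pairwise trivially, so they contain all the $p^n-1$ non-zero vectors. As $E=\prod_iE_i$, the result follows.
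\end{proof}

\begin{lemma}\label{centre}
Let $L$ act faithfully on a $p$-group $P$, with $V=[P/\Phi(P),L]$. Let $e$ and $A$ be as in Lemma~$\ref{vector}(c)$, and put $X=\cent Pe$. Then $X$ is $R$-invariant. If some $x\in\cent XR$ satisfies $\iota_R(\cent Xx)\le\iota_R(V)$, then $\iota_R(\Z P)\le\iota_R(V)$.
\end{lemma}
\begin{proof}
The groups $A$ and $ER$ commute, because no summand of $V$ is acted on non-trivially by both. Put $N=[P,ER]$. It is enough to prove that $A$ centralizes $N$, since then $[\Z P,R]\le\cent Xx$.

Let $Y=N/\Phi(N)$. As $P=N\cent P{ER}$, the group $P$ acts on $Y$ by $ER$-endomorphisms, and $Y/[Y,P]\cong[V,ER]$. The latter is the sum of the $V_j$ on which $r$ acts, and these are pairwise non-isomorphic irreducible $ER$-modules. So $Y$ is the direct sum of its $V_j$-isotypic components $Y_j$. Each $Y_j$ is $PL$-invariant, and $Y_j/[Y_j,P]\cong V_j$ is centralized by $A$.

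Suppose that $A$ acts non-trivially on some $Y_j$. In the series $Y_j\ge[Y_j,P]\ge[Y_j,P,P]\ge\cdots$, let $T/[T,P]$ be the first factor on which $A$ acts non-trivially. It is a quotient of the tensor product of the previous factor with $P/\Phi(P)$. Hence it has an $A$-constituent isomorphic to a block of some $V_i$ on which $A$ acts non-trivially. Being an $L$-module, it has all the blocks of $V_i$ as $A$-constituents. Its $A$-isotypic components are $ER$-submodules, so by Lemma~\ref{vector}(c) the centralizer of $e$ in $T/[T,P]$ contains a direct sum of two copies of $V_j$.

Now factor out from $P/\Phi(N)$ the subgroup $[T,P]$ and the subgroups $[Y_h,P]$ with $h\ne j$. In the quotient, these two copies of $V_j$ and the groups $Y_h/[Y_h,P]$ are central and lie in the image of $X$. Lemma~\ref{branch}(a) gives $\iota_R(\cent Xx)\ge\iota_R(V_j)\,\iota_R(V)>\iota_R(V)$, a contradiction. So $A$ centralizes $Y$, and hence $N$.
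\end{proof}

\section{Main results}\label{sec:main}
We first prove Theorem~B, on which Theorem~A depends.

\begin{thmB}
Let $G$ be a group of length one and let $U$ be a set of primes for which $G$ has abelian Sylow subgroups. The number of $\chi\in\irr G$ whose degree is divisible by every prime in $U$ equals the number of conjugacy classes of $U$-deranged elements.
\end{thmB}
\begin{proof}
Let $S\subseteq U$, let $M$ be the normalizer of an $S$-basis, and let $H$ be the Hall $S$-subgroup generated by this basis. By Lemma~\ref{fusion}, the classes of $G$ whose elements normalize a Sylow $r$-subgroup for each $r\in S$ are in bijection with the classes of $M$.

By a theorem of Wolf~\cite{W}, $G$ and $\mathrm N_G(H)$ have the same number of irreducible characters of $S'$-degree, and this number is $|\irr{\mathrm N_G(H)/H'}|$. By the Frattini argument, $\mathrm N_G(H)=HM$. Since $H$ has abelian Sylow subgroups, its system normalizer $H\cap M$ is a complement of $H'$ in $H$ (Taunt; see \cite[VI.14.4]{H}). So $\mathrm N_G(H)/H'\cong M$, and the number of characters of $S'$-degree of $G$ is also the number of classes of $M$. The result follows by inclusion and exclusion.
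\end{proof}

For the proof of Theorem~A we need a way to record that certain primes divide a class size, in a form that survives later changes of the element. Let $G$ have length one. For a set of primes $U$ and a prime $\ell$, put
$$Q_\ell(U)=P_\ell(G)/[P_\ell(G),L_U(G)],$$
and let $\mathcal V_\ell(U)$ be the Frattini quotient of $Q_\ell(U)$. This is a completely reducible $G$-module. We say that $g\in G$ \emph{exposes} a set of primes $F$ \emph{at} $U$ if $F=\bigcup_\ell F_\ell$, where, for each $\ell$, every prime of $F_\ell$ divides
\begin{itemize}
\item the size of the $G$-orbit of the image of $g_\ell$ in $Q_\ell(U)$, and
\item the size of the $G$-orbit of one fixed vector of $\mathcal V_\ell(U)$.
\end{itemize}
In this case all the primes of $F$ divide $|g^G|$.

\begin{lemma}\label{expose}
\begin{description}
\item[(a)] The image of $g_\ell$ in $Q_\ell(U)$ depends only on the coset $N_U(G)g$.
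\item[(b)] Let $U'\subseteq U$. If $g$ exposes $F$ at $U$ and exposes $U\setminus U'$ at $U'$, then it exposes $F\cup(U\setminus U')$ at $U'$.
\item[(c)] Suppose that $\ell\notin F_\ell$ and that for each $r\in F_\ell$ there is a quotient $\bar G$ of $G$ as follows: $\bar G/\F{\bar G}$ has a normal Sylow $r$-subgroup, and no Sylow $r$-subgroup fixes the image of $g_\ell$ in $P_\ell(\bar G)/[P_\ell(\bar G),L_U(\bar G)]$. Then both conditions in the definition hold for $F_\ell$.
\end{description}
\end{lemma}
\begin{proof}
(a) In the quotient of $G/\oh{\ell'}G$ by $[P_\ell(G),L_U(G)]$, the image of $L_U(G)$ centralizes the normal Sylow $\ell$-subgroup $Q_\ell(U)$, so it has a normal $\ell$-complement. Factoring out this complement gives a quotient of $G/N_U(G)$ with normal Sylow $\ell$-subgroup $Q_\ell(U)$.

(b) The group $Q_\ell(U)$ is a quotient of $Q_\ell(U')$, and $\mathcal V_\ell(U')\cong\mathcal V_\ell(U)\oplus[\mathcal V_\ell(U'),L_U(G)]$. The Sylow subgroups for the primes in $U$ centralize the first summand. So the two vectors can be taken in different summands and added.

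(c) The first condition is clear. The group $\F{\bar G}$ centralizes the Frattini quotient of $P_\ell(\bar G)$. Hence, for each $r\in F_\ell$, the module $\mathcal V_\ell(U)$ has an irreducible constituent on which $G$ induces a group with a non-trivial normal Sylow $r$-subgroup. This subgroup fixes no non-zero vector of the constituent. It now suffices to decompose $\mathcal V_\ell(U)$ into irreducible summands and to take a vector with no zero component.
\end{proof}

\begin{thmA}
Let $G$ be a group of length one and let $\chi\in\irr G$. Then $G$ has a conjugacy class whose size is divisible by every prime greater than $3$ that divides $\chi(1)$, and by every prime for which $G$ has non-abelian Sylow subgroups.
\end{thmA}
\begin{proof}
Let $\tau$ be the set of the primes greater than $3$ that divide $\chi(1)$ and for which $G$ has abelian Sylow subgroups. For $U\subseteq\tau$ and $g\in G$, call $(U,g)$ \emph{admissible} if $g$ is $U$-deranged and exposes $\tau\setminus U$ at $U$. Then every prime of $\tau$ divides $|g^G|$. By Theorem~B there is an admissible pair with $U=\tau$.

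Choose an admissible pair with $|U|$ as small as possible. Subject to this, choose it so that the image of $g_\ell$ is non-central in $P_\ell(G)$ for as many primes $\ell$ as possible. We suppose that $G$ has non-abelian Sylow $p$-subgroups and that $p\nmid|g^G|$, and we derive a contradiction.

Write $G/\oh{p'}G=P\rtimes H$, where $P=P_p(G)$, and put $L=L_U(H)$. So $Q_p(U)=P/[P,L]$. Since $g$ centralizes a Sylow $p$-subgroup, the element $w=g_{p'}$ lies in $\oh{p'}G$, and the image $z$ of $g_p$ lies in $\Z P$. The image of $C=\cent Gw$ contains $P$; let $K$ be its intersection with $L$. For each $x\in P$, choose a $p$-element $\hat x\in C$ with image $x$.

Let $U_0$ be the set of the $r\in U$ such that $w$ normalizes a Sylow $r$-subgroup of $G$. By Lemma~\ref{local}, no prime of $U_0$ divides $|L:K|$, and for $U'\subseteq U$ and $x\in P$ the following holds.
\begin{itemize}
\item[$(*)$] The element $\hat xw$ is $U'$-deranged if and only if $x$ is centralized by no Sylow $r$-subgroup of $PK$, for any $r\in U'\cap U_0$.
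\end{itemize}
In particular, for $r\in U_0$, no Sylow $r$-subgroup of $K$ fixes $z$, and so $r$ divides $|L|$.

\medskip
{\bf (I)} \emph{We have $[P,L]\not\le\Z P$.}

\smallskip
Otherwise $P=[P,L]\times\cent PL$, and $\cent PL\cong Q_p(U)$ is non-abelian. The image of its centre is a proper submodule of $\mathcal V_p(U)$. Take the vector of $\mathcal V_p(U)$ given by admissibility and, if it lies in this submodule, add to it a non-zero vector of a complement. Lift the result to $c\in\cent PL$. Then $c$ is non-central, and its orbit size is divisible by all the primes of $F_p$.

Let $z_1$ be the component of $z$ in $[P,L]$, and put $x=z_1c$. The Sylow subgroups of $PH$ for the primes in $U$ lie in $[P,L]L$, so they centralize $\cent PL$. By $(*)$, the pair $(U,\hat xw)$ is admissible. As $x\notin\Z P$, this contradicts the choice of $g$.

\medskip
{\bf (II)} \emph{Let $x\in z[P,L]$, let $e\in N_{U_0}(K)$ centralize $x$, and let $U'$ be a proper subset of $U$ such that $\hat xw$ is $U'$-deranged. Then some element of $G$ with image $xe$ in $PH$ does not expose $U\setminus U'$ at $U'$.}

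\smallskip
The image of $N_{U_0}(C)$ contains $e$. The preimage of $\langle e\rangle$ in $N_{U_0}(C)$ is a $p'$-group normalized by $\hat x$, so it contains an element $h$ that maps to $e$ and commutes with $\hat x$. Thus $h\in N_U(G)$, and $h$ commutes with $\hat xw$.

By Lemma~\ref{expose}(a), the element $\hat xwh$ exposes $\tau\setminus U$ at $U$. Suppose that it also exposes $U\setminus U'$ at $U'$. By Lemma~\ref{expose}(a) and (b), every element of $N_{U'}(G)\hat xwh$ then exposes $\tau\setminus U'$ at $U'$. By Lemma~\ref{merge}, this coset contains a $U'$-deranged element. This contradicts the minimality of $|U|$.

\medskip
{\bf (III)} \emph{The choice of $x$.}

\smallskip
Let $V=[P/\Phi(P),L]$, a faithful $L$-module, and let $V_0$ be its intersection with the image of $\Z P$. By (I), $V_0\ne V$. Decompose $V_0$ and a complement of $V_0$ into irreducible $L$-modules, and let $v$, $e$ and $J$ be given by Lemma~\ref{vector}.

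If $r$ is rigid, then $N_r(L)$ meets $\cent Kv$ trivially, so $\cent Kv$ has a normal Sylow $r$-subgroup. Let $S$ be the product of these subgroups, taken over the rigid primes $r\in U_0$ such that $v$ is fixed by a Sylow $r$-subgroup of $K$. Then $S$ is abelian and commutes with $e$.

Put $F=\Phi(P)\cap[P,L]$, so that $P/F\cong V\times P/[P,L]$. The element $(v,z[P,L])$ is fixed by $S$ and by $e$. Apply Lemma~\ref{branch}(b) to $X=\cent Pe$ and to the corresponding coset of $X\cap F$. We obtain an element $x\in X\cap z[P,L]$. As $v\notin V_0$, we have $x\notin\Z P$.

Let $U_1$ be the set of the primes in $U$ that act on some $V_j$ with $j\in J$.

\medskip
{\bf (IV)} \emph{If $r\in U_0\setminus U_1$, then no Sylow $r$-subgroup of $PK$ centralizes $x$.}

\smallskip
Suppose that one does. Then a Sylow $r$-subgroup $R$ of $K$ fixes $v$ and the class $x^P$. By Lemma~\ref{vector}(b), $r$ is rigid and $L_r(L)\le K$, so $R\le S$. Elements of $X$ that are conjugate in $P$ are conjugate in $X$, so $x^X$ is $R$-invariant. By the choice of $x$, the group $R$ centralizes $x$ and $\iota_R(\cent Xx)\le\iota_R(V)$.

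Lemma~\ref{centre} gives $\iota_R(\Z P)\le\iota_R(V)$. Since $z$ is fixed by no Sylow $r$-subgroup of $K$, Lemma~\ref{cyclo} shows that $E=N_r(L)$ does not act faithfully on $\Z P$. Let $D$ be a minimal normal subgroup of $H$ contained in $\cent E{\Z P}$, say an $\ell$-group, and let $1\ne d\in D$. Note that $d\in N_r(K)$.

The group $L$ acts on $E$ through an abelian group. So, for $s\in U$, the Sylow $s$-subgroups either centralize $D$ or fix no non-trivial element of it. Let $U'$ be the set of the primes $s\in U$ of the first kind. Then $r\notin U'$ and $\ell\notin U\setminus U'$.

Let $\bar G$ be the group induced by $H$ on $[V,L_r(L)]$, and put $Q=P_\ell(\bar G)$. The image of $L$ in $\bar G$ is metabelian, and $D$ embeds in $Q$. Let $L_1$ be the image of $L_{U'}(G)$ in $\bar G/\oh{\ell'}{\bar G}$, and let $L_0$ be an $\ell$-complement of $L_1$. Either $L_1$ is generated by $\ell'$-elements or $Q$ is abelian, so
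$$[Q,L_1]=[Q,L_0]=[Q,L_0,L_0]\le L_1'.$$
Thus $[Q,L_1]$ is abelian and $L_0$ has no non-trivial fixed point in it. As $L_0$ centralizes $D$, the group $D$ embeds in $Q/[Q,L_1]$.

By Lemma~\ref{expose}(c), every element of $G$ with image $zd$ exposes $U\setminus U'$ at $U'$. This contradicts (II), applied to $z$ and $d$.

\medskip
{\bf (V)} \emph{The final contradiction.}

\smallskip
Put $U'=U\setminus U_1$. By (IV) and $(*)$, the element $\hat xw$ is $U'$-deranged. If $U_1$ is empty, then $(U,\hat xw)$ is admissible, and $x\notin\Z P$ contradicts the choice of $g$. So $U_1$ is not empty. In view of (II), it is enough to show that every $y\in G$ with image $xe$ exposes $U_1$ at $U'$.

The group $L_{U'}(G)$ centralizes $V_j$ for $j\in J$, so these summands survive in $\mathcal V_p(U')$. Let $F_p$ be the set of the primes of $U_1$ that act on some such $V_j$ without being exceptional for it. The components of $v$ are good, so every prime of $F_p$ divides the orbit size of the image of $y_p$ in $\mathcal V_p(U')$. This gives both conditions for $F_p$.

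Any other prime $r\in U_1$ is exceptional for some $V_j$ with $j\in J$; we place it in $F_\ell$, where $\ell=\ell(n_j)$, a prime different from $p$ and $r$. Let $\bar G$ be the group induced by $H$ on the $H$-submodule generated by $V_j$. Then $L_{U'}(\bar G)=1$ and $N_r(\bar G)$ is abelian. The image of $y_\ell$ in $\bar G$ is that of $e_\ell$. It lies in $\oh\ell{\bar G}$, which embeds in $P_\ell(\bar G)$, and by Lemma~\ref{vector}(a) no Sylow $r$-subgroup centralizes it. So Lemma~\ref{expose}(c) applies to each $F_\ell$ with $\ell\ne p$, and the proof is complete.
\end{proof}

We close by observing that the groups of~\cite{DHS} display, with $r=3$, the mechanism of step (IV). We use the notation of \cite[Section~3]{DHS}, where $G=P\rtimes CH$ and $C=D\times E$. By the computation of $\irr G$ in that paper, the characters of $P$ whose orbit has size divisible by $3$ are those lying over the characters of $\Z P$ with the same property, one over each. Coprime actions on characters and on classes are isomorphic, so every class of $P$ whose orbit has size divisible by $3$ is central.

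Hence no element of $\F G=P$ has class size divisible by $3p$, although $G$ has irreducible characters of degree $3p^n|E|$. The required class lies outside $P$. The subgroup $D$ centralizes $\Z P$, and for non-trivial $z\in\Z P$ and $d\in D$ the class of $zd$ has size divisible by $3p|E|$.

\end{document}
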